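\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{main}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathsf A}
\newcommand{\B}{\mathsf B}
\newcommand{\C}{\mathsf C}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\ph}{\varphi}
\newcommand{\f}{\infty}
\newcommand{\lle}{\preccurlyeq}
\newcommand{\Ut}{\widetilde U}
\newcommand{\Ub}{\widetilde{\mathbf U}}
\newcommand{\LL}{\mathcal L}
\newcommand{\val}[1]{\langle #1\rangle}

\begin{document}

\title[Unique codings in the fat Sierpinski gasket]{Entropy, plateaus, and dimension of unique codings in the fat Sierpinski gasket}
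\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\be\in(1,2)$ and let $S_\be$ be the fat Sierpinski gasket with contraction ratio $1/\be$. We study the set $U_\be$ of points with a unique coding, and its subset $\Ut_\be$ of points whose orbits avoid the overlaps.

Kong and Li asked for the dimension of $\Ut_\be$, whether its entropy $H(\be)$ is a Devil's staircase, and whether $U_\be=\Ut_\be$ for almost every $\be$. We prove that $\dim_H\Ut_\be=H(\be)/\log\be$, that $H$ is continuous, and that $H'=0$ almost everywhere. The golden ratio $\ph$ separates two regimes: below $\ph$ the plateaus of $H$ have full measure, while above $\ph$ there are no plateaus at all. Finally, we show that for $\be\ge\ph$ the sets $U_\be$ and $\Ut_\be$ have different Hausdorff dimensions unless $\be$ is a multinacci number.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

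\noindent Fix $\be\in(1,2)$ and let $\mathcal A=\{\A,\B,\C\}$. Denote by $e_a$, $a\in\mathcal A$, the standard basis of $\mathbb R^{\mathcal A}$, and put
\[
\Delta=\Big\{p\in[0,\f)^{\mathcal A}: p_\A+p_\B+p_\C=\frac1{\be-1}\Big\},\qquad f_a(p)=\frac{p+e_a}{\be}.
\]
The attractor $S_\be\subset\Delta$ of the three maps $f_a$ is the \emph{fat Sierpinski gasket}. It consists of the points
\[
\pi_\be(x)=\sum_{n=1}^\f\frac{e_{x_n}}{\be^n},\qquad x=x_1x_2\ldots\in\mathcal A^{\mathbb N},
\]
and $x$ is called a \emph{coding} of $\pi_\be(x)$. Any two of the triangles $f_a(\Delta)=\{p\in\Delta:p_a\ge1/\be\}$ overlap, so a point may have many codings.

The \emph{univoque set} $U_\be$ consists of the points with exactly one coding. Let $\si$ be the left shift, and let $\Ub_\be$ be the set of sequences $x$ such that, for each $n\ge0$, the point $\pi_\be(\si^nx)$ lies in only one of the triangles $f_a(\Delta)$. The set $\Ut_\be=\pi_\be(\Ub_\be)\subseteq U_\be$ is the \emph{intrinsic univoque set}.

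On the line the corresponding theory is well developed. Glendinning and Sidorov \cite{GS} located the base at which the univoque set acquires positive dimension. By the work of Komornik, Kong and Li \cite{KKL} and of Allaart and Kong \cite{AK}, its dimension is its entropy divided by $\log\be$, and the entropy is a \emph{Devil's staircase}: it is continuous and non-decreasing, with zero derivative almost everywhere. Alcaraz Barrera, Baker and Kong \cite{ABK} determined the plateaus of this staircase.

Much less is known in the plane. Broomhead, Montaldi and Sidorov \cite{BMS} computed $\dim_HU_\be$ when $\be$ is a \emph{multinacci number}, that is, when $\be^m=\be^{m-1}+\cdots+\be+1$ for some $m\ge2$. The smallest of these is the golden ratio $\ph$. Sidorov \cite{Si} studied the bases for which $U_\be$ is trivial. Kong and Li \cite{KL} proved that $\dim_H\Ut_\be>0$ if and only if $\be>\be_c\approx1.55356$, and they ended their paper with open questions which include the following.
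\begin{enumerate}
\item[(a)] Is there a formula for $\dim_H\Ut_\be$ throughout $(\be_c,2)$? Is the entropy of $\Ub_\be$ a Devil's staircase?
\item[(b)] For which $\be$ do we have $U_\be=\Ut_\be$? Does this hold for almost every $\be$?
\end{enumerate}
We are not aware of an earlier answer to either question.

In this paper we answer (a) completely. The expected dimension formula holds (Theorem \ref{th1}), and the entropy is a Devil's staircase in the above sense (Theorem \ref{th3}). However, it differs sharply from its counterpart on the line, since its plateaus stop at the golden ratio (Theorem \ref{th2}). We also answer the first part of (b) for all $\be\ge\ph$, and this shows that the second part has a negative answer (Theorem \ref{th4}).

Our approach is modelled on \cite{ABK}. There the continuations of a word are read off from its longest suffix which agrees with an extremal sequence. The words which cannot be joined back to a transitive core are shown to be too few to carry the entropy, and so the entropy grows whenever the core gains a word. We follow this scheme with three suffixes, one for each letter. The new difficulty is that the positions of one letter no longer determine the sequence, so the sequences which attain one of the lexicographic bounds can have positive entropy. Our graph of suffixes is a product version of Hofbauer's \cite{H}. The counting arguments in Lemmas \ref{lem:infinity} and \ref{lem:core} are of the kind used to control entropy at infinity in \cite{Bu} and obstructions to specification in \cite{CT}.

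Section \ref{sec:2} contains the background and the precise statements. In Section \ref{sec:3} we prove continuity and the dimension formula. Section \ref{sec:4} deals with the plateaus, and Section \ref{sec:5} with the derivative. In Section \ref{sec:6} we compare $U_\be$ with $\Ut_\be$.

\section{Preliminaries and main results}\label{sec:2}

\subsection{Symbolic dynamics and unique codings}
Binary sequences, and binary words of equal length, are ordered lexicographically. For a set $Y$ of sequences let $\LL_n(Y)$ be the set of its subwords of length $n$. Its \emph{entropy} is $h(Y)=\lim_n\frac1n\log\#\LL_n(Y)$, with $h(\emptyset)=0$. A \emph{subshift} is a closed set $Y$ with $\si Y\subseteq Y$.

For $c\in\{0,1\}^{\mathbb N}$ we write $\val c=\sum_nc_n\be^{-n}$. Let $\al=\al(\be)=\al_1\al_2\ldots$ be the \emph{quasi-greedy expansion} of $1$, the largest sequence with $\val\al=1$ that has infinitely many ones. We use the following known facts. For (1) and (2) see \cite{P,BK}, and for (3) see \cite{R,Sch}.

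\begin{lemma}\label{lem:known}
\begin{enumerate}
\item We have $\si^n\al\lle\al$ for all $n$. The map $\be\mapsto\al(\be)$ is strictly increasing and left continuous. Its right limit at $\be$ is either $\al(\be)$, or a sequence $w10^\f$ with $\al(\be)=(w0)^\f$.
\item We have $\val{\si^nc}<1$ for all $n\ge0$ if and only if $\si^nc\prec\al$ for all $n\ge0$. These sequences are the greedy expansions of the points of $[0,1)$.
\item The absolutely continuous invariant probability measure $m_\be$ of $t\mapsto\be t \bmod 1$ has density at least $1-1/\be$. For almost every $\be$, each word $u$ occurs in $\al(\be)$ with frequency equal to the $m_\be$-measure of the set of points whose greedy expansion begins with $u$.
\end{enumerate}
\end{lemma}

\begin{definition}
A binary word is \emph{admissible} if each of its subwords is at most the prefix of $\al$ of the same length. Its \emph{age} is the length of its longest suffix, possibly empty, which is a prefix of $\al$.
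\end{definition}

\begin{lemma}\label{lem:age}
Let $u$ be admissible of age $k$, and let $d\in\{0,1\}$.
\begin{enumerate}
\item The word $ud$ is admissible if and only if $d\le\al_{k+1}$. Its age is then $k+1$ if $d=\al_{k+1}$, and $0$ otherwise.
\item If $k=0$, then $\val{u0^\f}+t\be^{-|u|}<1$ for all $t\in[0,1)$, and the points whose greedy expansion begins with $u$ form an interval of length $\be^{-|u|}$.
\end{enumerate}
\end{lemma}
\begin{proof}
If a suffix of $u$ of length $j\le k$ is a prefix of $\al$, then $\al_{k-j+1}\ldots\al_k=\al_1\ldots\al_j$, and hence $\al_{k+1}\le\al_{j+1}$. This gives (1). If $k=0$, then every non-empty suffix of $u$ is strictly smaller than the corresponding prefix of $\al$. So $u$ followed by a greedy expansion is again a greedy expansion, which gives (2).
\end{proof}

Let $x$ be a word or sequence over $\mathcal A$. Its \emph{$a$-track} $x^a$ is obtained by replacing the letter $a$ by $1$ and the other letters by $0$. The $a$-coordinate of $\pi_\be(x)$ is $\val{x^a}$. Therefore, as observed in \cite{KL},
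\begin{equation}\label{eq:intrinsic}
x\in\Ub_\be\quad\Longleftrightarrow\quad\val{\si^nx^a}<1\ \text{ whenever } n\ge1 \text{ and } x_n\ne a.
\end{equation}
It is more convenient to work with the subshift
\[
X_\be=\{x\in\mathcal A^{\mathbb N}:\si^nx^a\lle\al(\be)\text{ for all }n\ge0\text{ and }a\in\mathcal A\}.
\]
We put $H(\be)=h(X_\be)$ and $\la(\be)=e^{H(\be)}$, and we write $H(\be-)$ for the left limit. Clearly $H$ is non-decreasing. Since $\al(\ph)=(10)^\f$, the subshift $X_\ph$ consists of the sequences in which adjacent letters differ. So $H(\ph)=\log2$.

A word over $\mathcal A$ is \emph{admissible} if its three tracks are, and its \emph{state} is the triple of their ages. By Lemma \ref{lem:age} the state of a word determines which letters may follow, and what the new state is. This defines a labelled graph $G_\be$ whose vertices are the states, and in which different edges leaving a vertex have different labels. The admissible words are the labels of the paths from $\mathbf0=(0,0,0)$, and $X_\be$ consists of the labels of the infinite paths from $\mathbf0$.

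We need two standard lemmas. A \emph{code} is a set of words whose concatenations can be parsed in only one way.

\begin{lemma}\label{lem:code}
Let $\mathcal P$ be a code and $0<z<1$. If $\sum_{w\in\mathcal P}z^{|w|}>1$, then the subshift generated by some finite subset of $\mathcal P$ has entropy larger than $-\log z$.
\end{lemma}
\begin{proof}
Choose a finite subset with sum larger than $1$, and $z_1<z$ for which its sum equals $1$. If $c_n$ counts its concatenations of length $n$, then $\sum_n c_nz_1^n=\f$.
\end{proof}

\begin{lemma}\label{lem:dim}
Let $Y$ be a subshift such that each $x\in Y$ is the only coding of $\pi_\be(x)$. Then $\dim_H\pi_\be(Y)=h(Y)/\log\be$.
\end{lemma}
\begin{proof}
By compactness, $|\pi_\be(x)-\pi_\be(y)|$ is bounded away from zero for $x,y\in Y$ with $x_1\ne y_1$. So $\pi_\be$ is bi-Lipschitz on $Y$ for the metric $\be^{-\min\{n:x_n\ne y_n\}}$. In this metric $Y$ has Hausdorff dimension $h(Y)/\log\be$, by \cite{F}.
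\end{proof}

\subsection{Main results}
We begin with the dimension formula.

\begin{main}\label{th1}
The function $H$ is continuous on $(1,2)$. For every $\be\in(1,2)$ we have $h(\Ub_\be)=H(\be)$ and
\[
\dim_H\Ut_\be=\dim_B\Ut_\be=\frac{H(\be)}{\log\be}.
\]
\end{main}

The next two theorems describe the shape of $H$.

\begin{main}\label{th2}
\begin{enumerate}
\item $H$ is locally constant on an open subset of $(1,\ph)$ of full measure.
\item $H$ is strictly increasing on $[\ph,2)$.
\end{enumerate}
\end{main}

\begin{main}\label{th3}
We have $H'(\be)=0$ for almost every $\be\in(1,2)$. The function $\be\mapsto\dim_H\Ut_\be$ is monotone on no subinterval of $(\ph,2)$.
\end{main}

\begin{remark}
Thus $H$ resembles the Cantor function on $(\be_c,\ph)$, and Minkowski's question mark function on $(\ph,2)$. On the line the plateaus have full measure throughout, and the dimension is monotone on each of them.
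\end{remark}

For multinacci $\be$ it is known that $U_\be=\Ut_\be$ (see \cite{BMS,KL}). Our last result is a strong converse.

\begin{main}\label{th4}
If $\be\in(\ph,2)$ is not a multinacci number, then $\dim_HU_\be>\dim_H\Ut_\be$.
\end{main}

\subsection{List of notation}
\begin{itemize}
\item $x^a$ is the $a$-track of $x$, and $\val c$ is the value of $c$ in base $\be$.
\item $\al(\be)$ is the quasi-greedy expansion of $1$, and $\be[w]$ is the base with $\al(\be[w])=w^\f$.
\item $X_\be$ is the subshift presented by $G_\be$. Its entropy is $H(\be)=\log\la(\be)$.
\item $\mathbf0=(0,0,0)$ and $\mathbf o=(0,0,1)$ are the states of the empty word and of the word $\C$.
\item $Z_\be(u)$ is the number of admissible words whose $\A$-track is $u$.
\end{itemize}

\section{Continuity of $H$ and the dimension of $\Ut_\be$}\label{sec:3}

\noindent Continuity from the right is the easy half.

\begin{lemma}\label{lem:right}
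$H$ is right continuous.
\end{lemma}
\begin{proof}
Let $X^+=\bigcap_{\be'>\be}X_{\be'}$. By compactness, $H(\be')\to h(X^+)$ as $\be'$ decreases to $\be$. By Lemma \ref{lem:known}(1), either $X^+=X_\be$, or $\al(\be)=(w0)^\f$ and $X^+$ is defined by the bound $w10^\f$. In the second case, a sequence in $X^+\setminus X_\be$ has a track which contains $w1$, and which therefore ends with $w10^\f$. By Poincar\'e recurrence such sequences form a null set for every invariant measure on $X^+$. The variational principle gives $h(X^+)=H(\be)$.
\end{proof}

For left continuity we must bound the entropy of the paths along which one track copies $\al$ for a long time. Call a vertex of $G_\be$ \emph{live} if an infinite path starts there. For a live vertex $v$ and a letter $a$, count the paths of length $r$ from $v$ which end at a live vertex, and along which the age of $a$ increases at every step. Let $N_r$ be the maximum of $1$ and all these numbers.

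\begin{lemma}\label{lem:infinity}
For each $r\ge1$ we have $H(\be)\le\max\{H(\be-),\frac1r\log(3N_r)\}$.
\end{lemma}
\begin{proof}
We may assume that $X_\be\ne\emptyset$, and we discard the vertices which are not live. Let $V$ be the finite set of vertices with all ages less than $r$. If a path of length $r$ ends outside $V$, then some age increases at each of its steps. Hence at most $3^r(3N_r)^{n/r}$ paths of length $n$ from a given vertex avoid $V$ at the times $1,\ldots,n-1$.

Suppose that the lemma fails, and choose $z<z_1$ such that both $-\log z$ and $-\log z_1$ lie strictly between the maximum and $H(\be)$. For $u,v\in V$ let $R(z)_{uv}$ be the sum of $z^{|p|}$ over the paths $p$ of positive length from $u$ to $v$ which meet $V$ only at their ends. These sums are finite at $z$ and at $z_1$. So are the corresponding sums over the paths which start in $V$ and do not return to it. Now cut each path from $\mathbf0$ at its visits to $V$. Since $\sum_n\#\LL_n(X_\be)z^n=\f$, the matrix $R(z)$ has spectral radius at least $1$. Therefore $R(z_1)$ has spectral radius larger than $1$, and this remains true if we keep only the paths of length at most some $\ell$.

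It follows that the finite subgraph on the vertices with all ages less than $r+\ell$ presents a subshift $Y$ of entropy at least $-\log z_1>H(\be-)$. But every subword of length $r+\ell$ of a track in $Y$ is strictly smaller than $\al_1\ldots\al_{r+\ell}$. By the left continuity of $\al(\cdot)$ we get $Y\subseteq X_{\be'}$ for some $\be'<\be$, a contradiction.
\end{proof}

Suppose now that $\be\le\ph$, so that adjacent letters of any $x\in X_\be$ differ. We call $t$ a \emph{turn} of $x$ if $x_{t-1}=x_{t+1}$. The letter $x_t$ is the \emph{centre} of the turn, and $x_{t+1}$ is its \emph{follower}. Let $t$ be a turn with centre $c$ and follower $a$, and let $b$ be the third letter. From position $t$ up to and including the next turn, $x$ reads $cabcab\ldots$. The next lemma is closely related to the block structure found in \cite{KL}.

\begin{lemma}\label{lem:turn}
Suppose that $\al\prec101(001)^\f$. If $t$ is a turn of $x\in X_\be$, then $x_{t+3j}=x_t$ for all $j\ge0$.
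\end{lemma}
\begin{proof}
No track of $x$ contains a word $101(001)^j01$, and none ends with $101(001)^\f$. Name the letters $c,a,b$ as above. There is a next turn $t'$, since otherwise the $a$-track would end with $101(001)^\f$. If $x_{t'}=b$, then $x_{t'\pm1}=a$, and the $a$-track contains $101(001)^j01$ from position $t-1$ on. So the centre of each turn is either the centre or the follower of the preceding turn.

Suppose that $x_{t'}=a$. As long as the subsequent turns have centre $a$, the $a$-track from position $t-1$ reads $101001001\ldots$. This cannot go on for ever. The first turn with another centre has as its centre the follower of the preceding turn, so it has $a$ on both sides. This again produces $101(001)^j01$ in the $a$-track, which is impossible.

Hence $x_{t'}=c$, and $t'\equiv t\pmod3$. The lemma follows by induction.
\end{proof}

A \emph{gap} of a binary sequence is the distance between two consecutive ones. Of two sequences which begin with $1$, the larger is the one with the smaller gap at the first place where the gaps differ.

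\begin{lemma}\label{lem:density}
Suppose that $101(001)^\f\lle\al\lle(10)^\f$. Then there is $\theta>0$ such that $H(\be-)\ge\theta\log2$, and such that every subword of $\al$ of length $r$ has at most $\theta r+2$ ones.
\end{lemma}
\begin{proof}
A sequence whose adjacent letters differ is determined by its first two letters and its turns, which may be prescribed freely. The gaps $2$ in its tracks come from its turns. Let $t<t'$ be consecutive turns, and let $a$ be the follower of $t$. We note that
\begin{equation}\label{eq:gap}
\text{if }t'-t=3j,\text{ then the gap $2$ at $t$ is followed by $j-1$ gaps $3$ and a gap}\ge4.
\end{equation}
Indeed, $a$ occurs at $t+1,t+4,\ldots,t'-2$, but not at $t'-1$, $t'$ or $t'+1$.

Case (I). $\al=101(001)^\f$. Take $\theta=1/3$. Allow turns only at the positions $3j+2$, and require one whenever $j$ is a multiple of $\ell$. By \eqref{eq:gap} the resulting sequences lie in $X_{\be'}$ for some $\be'<\be$. So $H(\be-)\ge\frac13(1-\frac1\ell)\log2$ for every $\ell$.

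Case (II). The gaps of $\al$ begin with a $2$, then $m\ge0$ gaps $3$, and then a $2$. Take $\theta=\frac{m+1}{3m+2}$. Since $\si^n\al\lle\al$, between two successive gaps $2$ of $\al$ there is either a gap $\ge4$ or at least $m$ gaps $3$. So the gaps from one gap $2$ up to, but excluding, the next have average at least $1/\theta$. This gives the bound on the number of ones.

For the lower bound we arrange the turns in \emph{phases}. A phase begins with a turn $t$ and may have turns at any of $t+3,\ldots,t+3n$, where $n\ge m+1$. The next phase begins at $t+3n+1$. Consider consecutive turns $t<t'$. If they belong to the same phase, then \eqref{eq:gap} applies. Otherwise $t'-t\equiv1\pmod3$, and the follower of $t$ is the centre of all the turns in the new phase. Then the gap $2$ at $t$ is followed by at least $m+1$ gaps $3$. In either case the track falls below the prefix $101(001)^m01$ of $\al$. So all these sequences lie in $X_{\be'}$ for some $\be'<\be$.

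The indicator words of the turns in a phase form a code, with $2^n$ words of length $3n+1$. Put $z=2^{-\theta}$ and $y=2z^3=2^{-1/(3m+2)}$, so that $y^{m+1}=z$. Then
\[
\sum_{n\ge m+1}2^nz^{3n+1}=\frac{z^2}{1-y}\ge\frac{1/2}{1-2^{-1/2}}>1.
\]
Lemma \ref{lem:code} gives $H(\be-)>\theta\log2$.
\end{proof}

\begin{proposition}\label{prop:cont}
$H$ is continuous on $(1,2)$.
\end{proposition}
\begin{proof}
By Lemmas \ref{lem:right} and \ref{lem:infinity} it is enough to show that $\limsup_r\frac1r\log N_r\le H(\be-)$. In the definition of $N_r$, the $a$-track of the path is a subword of $\al$ which is determined by $v$. We count the ways of filling in its zeros.

Case (I). $\be>\ph$. Then $N_r\le2^r$, while $H(\be-)\ge H(\ph)=\log2$.

Case (II). $101(001)^\f\lle\al\lle(10)^\f$. Each run of zeros must be filled alternately, so in at most two ways. Hence $N_r\le2^{\theta r+3}$, and Lemma \ref{lem:density} applies.

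Case (III). $\al\prec101(001)^\f$. If $\al$ begins with $100$, then there are no turns, $X_\be$ is finite and $H(\be)=0$, so there is nothing to prove. Otherwise $\al$ begins with $101$. Fix a word of state $v$ and the first three letters of the path. The age of $a$ is now at least $3$, so we have already seen a word $aca$. By Lemma \ref{lem:turn} the letter $c$ occupies exactly every third position from there on. Together with the $a$-track this determines the path. Hence $N_r\le27$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th1}]
Let $\be'<\be$. By Lemma \ref{lem:known} and \eqref{eq:intrinsic} we have $X_{\be'}\subseteq\Ub_\be$. So $h(\Ub_\be)\ge H(\be')$, and $\dim_H\Ut_\be\ge H(\be')/\log\be$ by Lemma \ref{lem:dim}. By Proposition \ref{prop:cont} we may replace $\be'$ by $\be$ in both bounds.

Conversely, let $x\in\Ub_\be$. If $\val{\si^nx^a}<1$ and $x_{n+1}=a$, then $\val{\si^{n+1}x^a}<\be-1<1$. Together with \eqref{eq:intrinsic}, this shows that $\val{\si^nx^a}<1$ for all $n$ from the first zero of $x^a$ on. So $x$ is either constant or of the form $a^kby$ with $k\ge1$, $b\ne a$ and $y\in X_\be$. Therefore
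\[
\#\LL_n(\Ub_\be)\le3+6\sum_{j<n}\#\LL_j(X_\be).
\]
This gives $h(\Ub_\be)\le H(\be)$. Since $\Ut_\be$ is covered by $\#\LL_n(\Ub_\be)$ copies of $\Delta$ scaled by $\be^{-n}$, its upper box dimension is at most $H(\be)/\log\be$.
\end{proof}

\section{Entropy plateaus of $H$}\label{sec:4}

\noindent The role of the golden ratio is explained by the long runs of zeros in a typical $\al(\be)$. In a track, such a run has to be filled with the other two letters, and this is possible only when $\be\ge\ph$.

\subsection{Entropy plateaus of $H$ in $(1,\ph)$}

\begin{proposition}\label{prop:plateau}
Almost every $\be\in(1,\ph)$ has a neighbourhood on which $X_\be$ is constant.
\end{proposition}
\begin{proof}
If $\be<\ph$, then $\al$ begins with $(10)^k0$ for some $k\ge1$. By Lemma \ref{lem:known}(3), for almost every such $\be$ some prefix $w$ of $\al$ contains $0^{2k+1}$. Let $\al(\be')$ begin with $w$, and let $x\in X_{\be'}$. If a track of $x$ contained $0^{2k+1}$, then the other two letters would alternate there, and one of their tracks would contain $(10)^k1$. This is impossible, so no track of $x$ contains $w$.

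Hence $X_{\be'}$ is the set of sequences for which all subwords of length $|w|$ of all tracks are strictly smaller than $w$. This set does not depend on $\be'$. The bases $\be'$ in question form an interval, and such intervals have only countably many endpoints in total.
\end{proof}

\subsection{Growth of $H$ in $[\ph,2)$}
Let $\be>\ph$, so that $\al$ begins with $11$. We call a letter \emph{active} at a vertex if its age is at least $2$. An inactive letter can always be read, and its age becomes $0$ when another letter is read.

A \emph{loop} is the label of a path from $\mathbf o=(0,0,1)$ to $\mathbf o$. It is a \emph{first-return loop} if the path has positive length and does not visit $\mathbf o$ in between. No first-return loop is a prefix of another, so they form a code. Every infinite concatenation of loops lies in $X_\be$.

\begin{lemma}\label{lem:two}
If $\be>\ph$, then $\la(\be)>2$.
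\end{lemma}
\begin{proof}
A non-empty alternating word in $\A$ and $\B$, followed by $\C$, is a first-return loop. The sum of $2^{-|w|}$ over these loops $w$ is $1$. We obtain one more by reading $\C$, then alternating $\A$ and $\B$ until the age of $\C$ falls to $0$, and then reading $\C$. Now apply Lemma \ref{lem:code}.
\end{proof}

The graph $G_\be$ need not be strongly connected. For example, if $\al=(110000)^\f$, then the only continuation of $\A\A\B\B$ is $(\C\C\A\A\B\B)^\f$. The following lemma shows that the loops nevertheless carry all the entropy.

\begin{lemma}\label{lem:core}
Let $\be_0\in(\ph,2)$. There are $\be_1\in(\ph,\be_0)$ and $K\ge1$ such that the following hold for every $\be\in[\be_1,\be_0]$, with $\la=\la(\be)$.
\begin{enumerate}
\item For each $n\ge0$ there are at most $K\la^n$ admissible words of length $n$.
\item The sum of $\la^{-|w|}$ over the first-return loops $w$ is at least $1$.
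\end{enumerate}
\end{lemma}
\begin{proof}
Fix $\be_*\in(\ph,\be_0)$. By Lemma \ref{lem:two} there is $r\ge3$ with $\rho:=2(3/2)^{1/r}<\la(\be_*)$. Choose $r'\ge r$ with $\al_{r'}(\be_0)=1$. Then choose $\be_1\in[\be_*,\be_0)$ so that the first $r'$ digits of $\al(\be)$ are constant on $[\be_1,\be_0]$. Call a vertex \emph{good} if at most one letter is active and all ages are less than $r$, and \emph{bad} otherwise.

Let $\ell_n$ be the number of loops of length $n$. Since loops may be concatenated freely, $\ell_n\le\la^n$. From a good vertex we can reach $\mathbf o$ in at most $r'+1$ steps. Indeed, if a letter is active, we read the other two alternately, starting with one of age $0$, until its age falls to $0$. We then read $\C$ if necessary. A word of state $\mathbf o$ is itself a loop if it does not begin with $\C$, and otherwise it becomes one when we prefix $\A$. So the number $g_n$ of words of length $n$ with a good state satisfies
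\begin{equation}\label{eq:good}
g_n\le2\sum_{j=0}^{r'+2}\ell_{n+j}\le K_1\la^n,
\end{equation}
where $K_1$ depends only on $r'$.

Next we count the paths through bad vertices. Suppose that a vertex has three edges leading to bad vertices. As all three letters can be read, each active letter, of age $k$ say, has $\al_{k+1}=1$. So reading any letter resets the other two ages to $0$. The new vertex is bad only if the letter read had age at least $r-1$. Thus all three ages are at least $r-1$, and two of them vanish after the next step. Along any path, such vertices are therefore at least $r$ steps apart. At all other vertices there are at most two choices. It follows that at most $3\rho^n$ paths of length $n$ from a given vertex visit only bad vertices at positive times.

Cutting at the last good vertex, we see that the number $a_n$ of admissible words of length $n$ satisfies
\[
a_n\le3\sum_{j=0}^ng_j\rho^{n-j}.
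\]
With \eqref{eq:good} this gives (1). Moreover $a_n\ge\#\LL_n(X_\be)\ge\la^n$, so $\sum_n g_n\la^{-n}=\f$. By \eqref{eq:good} we get $\sum_n\ell_n\la^{-n}=\f$. Since every loop is a concatenation of first-return loops, this gives (2).
\end{proof}

\begin{proposition}\label{prop:strict}
If $\ph<\be<\be'<2$, then $H(\be)<H(\be')$.
\end{proposition}
\begin{proof}
First, every loop $w$ for $\be$ is a loop for $\be'$. Indeed, $\C w$ is admissible for both bases. A suffix of one of its tracks which is a prefix of $\al(\be')$ is also a prefix of $\al(\be)$, by admissibility for $\be$. So its ages for $\be'$ do not exceed its ages for $\be$, and its state for $\be'$ is $\mathbf o$.

Let $n$ be the first index at which $\al(\be)$ and $\al(\be')$ differ. Let $\gamma$ be a word with $\A$-track $\al_1(\be')\ldots\al_n(\be')0^j$, whose zeros are filled alternately with $\B$ and $\C$. We choose $j$ so that the final age of $\A$ for $\be'$ is $0$ and the last letter is $\C$. Then $\gamma$ is a loop for $\be'$.

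If we read $\gamma$ from $\mathbf o$ in $G_\be$, the age of $\A$ increases for $n-1$ steps, and then the path stops. So $\gamma$ is not a prefix of a first-return loop for $\be$, and no such loop is a prefix of $\gamma$. Hence these loops and $\gamma$ form a code. By Lemmas \ref{lem:core}(2) and \ref{lem:code}, some finite part of it generates a subshift of $X_{\be'}$ with entropy larger than $H(\be)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th2}]
Combine Propositions \ref{prop:plateau} and \ref{prop:strict} with the monotonicity of $H$.
\end{proof}

\section{The derivative of $H$}\label{sec:5}

\noindent The bases whose expansion begins with a given word $w$ form an interval. We first bound the growth of $H$ on this interval by the number of ways of filling in $w$. We then show that this number is small for the words $w$ which are typical for Lebesgue measure.

\begin{lemma}\label{lem:increment}
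Let $\be_0,\be_1,K$ be as in Lemma \ref{lem:core}, and let $\be_1\le\be<\be'\le\be_0$. If $\al(\be)$ and $\al(\be')$ both begin with a word $w$ of length $n$, then
\[
H(\be')-H(\be)\le5K\,Z_{\be_0}(w)\,\la(\be)^{-n}.
\]
\end{lemma}
\begin{proof}
Write $\la=\la(\be)$, $\la'=\la(\be')$, $Z=Z_{\be_0}(w)$ and $\eta=3KZ\la^{-n}$. Any word of $X_{\be'}$ can be cut as $v_0u_1v_1\ldots u_kv_k$, where each $u_i$ has $w$ as one of its tracks, and no track of any $v_i$ contains $w$. There are at most $3Z$ choices for each $u_i$, and each $v_i$ is admissible for $\be$. By Lemma \ref{lem:core}(1), for $0<z<1/\la$ we have
\[
\sum_j\#\LL_j(X_{\be'})z^j\le\frac K{1-\la z}\sum_{k\ge0}\Big(\frac{\eta}{1-\la z}\Big)^k.
\]
This is finite when $\la z<1-\eta$. Hence $1-\la/\la'\le\eta$. Since $\la'/\la\le3/2$, we obtain $\log(\la'/\la)\le\la'/\la-1\le3\eta/2$.
\end{proof}

\begin{lemma}\label{lem:pattern}
Let $\be\in(\ph,2)$. There is a word $v$, admissible and of age $0$ for all bases near $\be$, such that $Z_\be(v^l)(\be/\la(\be))^{l|v|}$ tends to $0$ exponentially as $l\to\f$.
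\end{lemma}
\begin{proof}
We first estimate two values of $\la$. For $\al=(110100)^\f$ the ages may be reduced modulo $6$. Up to permutations of the letters, the states reachable from $\mathbf o$ are then $(1,0,0)$, $(2,0,0)$, $(3,1,0)$, $(4,0,0)$ and $(5,1,0)$. The numbers of edges between them are given by
\[
\begin{pmatrix}2&1&0&0&0\\0&0&2&0&0\\1&1&0&1&0\\0&0&0&0&2\\1&1&0&0&0\end{pmatrix}.
\]
The characteristic polynomial $t^5-2t^4-2t^3+2t^2-4t+4$ is negative at $t=2.61$. For $\al=(1100)^\f$ we obtain in the same way the upper left $3\times3$ block, whose polynomial $t^3-2t^2-2t+2$ is negative at $t=2.4$. Therefore
\[
\la(\be[1100])>2.4,\qquad\la(\be[110100])>2.61.
\]
We also have $\be[110100]<1.79$ and $\be[110]<1.84$. There are four cases.

Case (I). $\be\le\be[1100]$. Take $v=0$. In an admissible word over $\{\B,\C\}$, the block $\B\B$ can only be continued by $\C\C$, and vice versa. So $Z_\be(0^l)=O(l)$, while $\be<2<\la(\be)$.

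Case (II). $\be[1100]<\be\le\be[110100]$. Take $v=0$. No track contains $111$, $11011$ or $110101$. So in a word over $\{\B,\C\}$ the block $\B\B$ can only be continued by $\C\C$ or $\C\B\C\C$, and symmetrically for $\C\C$. Hence $Z_\be(0^l)=O(\ph^{l/2})$, while $\be\sqrt\ph<1.79\cdot1.28<2.4<\la(\be)$.

Case (III). $\be[110100]<\be\le\be[110]$. Take $v=10$. Then $Z_\be(v^l)\le2^l$, while $\be\sqrt2<1.84\cdot1.415<2.61<\la(\be)$.

Case (IV). $\be>\be[110]$. Take $v=110$, which has age $0$ because $\al$ begins with $111$. Then $Z_\be(v^l)\le2^l$, while $2^{1/3}\be<2.52<\la(\be)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th3}]
By Theorem \ref{th2}(1) and the Lebesgue density theorem, it is enough to show that each $\be_0\in(\ph,2)$ is the right endpoint of an interval on which $H'=0$ almost everywhere. Take $\be_1$ and $K$ from Lemma \ref{lem:core}, and put $\la_0=\la(\be_0)$. By Lemma \ref{lem:pattern} we can choose $u=v^l$, of length $k$, such that
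\begin{equation}\label{eq:u}
\frac{eK\,Z_{\be_0}(u)\la_0^{-k}}{\delta}\le\frac12,\qquad\text{where }\delta=\frac{\be_0^{-k}}{4k}.
\end{equation}
Let $J=[\be_2,\be_0]\subseteq[\be_1,\be_0]$ be so short that $u$ is admissible of age $0$ throughout $J$, and that $\la_0/\la(\be_2)\le2^{\delta/2}$. This is possible by Theorem \ref{th1}.

Call a binary word of length $n$ \emph{rich} if it contains $j=\lceil\delta n\rceil$ disjoint copies of $u$. By Lemmas \ref{lem:known}(3) and \ref{lem:age}(2), for almost every $\be\in J$ the word $u$ occurs in $\al(\be)$ with frequency at least $\be_0^{-k}/3$. From any set of occurrences we can select a proportion at least $1/k$ which are disjoint. So for almost every $\be\in J$, all long prefixes of $\al(\be)$ are rich.

We now count the admissible words for $\be_0$ whose $\A$-track is rich. We choose the positions of the $j$ copies of $u$, then their fillings, and then the $j+1$ remaining pieces. By Lemma \ref{lem:core}(1), the inequality $\binom nj\le(e/\delta)^j$ and \eqref{eq:u},
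\[
\sum_{w\text{ rich},\,|w|=n}Z_{\be_0}(w)\le\binom nj Z_{\be_0}(u)^jK^{j+1}\la_0^{n-jk}\le K\la_0^n2^{-\delta n}.
\]
Let $E_n$ be the set of $\be\in J$ for which $\al_1(\be)\ldots\al_n(\be)$ is rich. It is a union of intervals, one for each rich word that occurs. The integral of $H'$ over an interval is at most the oscillation of $H$ there. So Lemma \ref{lem:increment} gives
\[
\int_{E_n}H'\le5K^2\Big(\frac{\la_0}{\la(\be_2)}\Big)^n2^{-\delta n}\le5K^2\,2^{-\delta n/2}.
\]
Almost every point of $J$ lies in $E_n$ for all large $n$. By Fatou's lemma $\int_JH'=0$, as required.

Finally, let $D(\be)=H(\be)/\log\be$. Then $D'<0$ almost everywhere in $(\ph,2)$, so $D$ is non-decreasing on no subinterval. If $D$ were non-increasing on a subinterval, then for $s<t$ in it we would have
\[
0\le H(t)-H(s)\le D(s)(\log t-\log s).
\]
So $H$ would be Lipschitz, and hence constant, on that subinterval. This contradicts Theorem \ref{th2}(2).
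\end{proof}

\section{The univoque set $U_\be$}\label{sec:6}

\noindent A point in an overlap can still have a unique coding, provided that the competing branch falls into a hole of the gasket. We find a word for which this happens, and add it to the loops as in Proposition \ref{prop:strict}.

Throughout this section $\be\in(\ph,2)$ is not a multinacci number. Put $\tau_k=\be^k-\be^{k-1}-\cdots-\be-1$. Then $\tau_{k+1}=\be\tau_k-1$, $\tau_2>0$, $\tau_k\to-\f$, and no $\tau_k$ vanishes. So there is $m\ge2$ with $\tau_m>0>\tau_{m+1}$. It follows that $\tau:=\tau_m$ lies in $(0,1/\be)$, and that $\al$ begins with $1^m0$. A direct calculation shows that
\begin{equation}\label{eq:switch}
f_\A f_\B^m(p)=f_\B f_\A^m\big(p+\tau(e_\A-e_\B)\big)\qquad\text{for all }p.
\end{equation}
Let $\Theta=\{p\in\Delta:0<p_a<1/\be\text{ for all }a\}$. This set is open in the plane of $\Delta$, and it is disjoint from $S_\be$.

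\begin{lemma}\label{lem:hole}
One of the sequences $y=\B(\C\A)^\f$ and $y=(\B\C)^\f$ satisfies $\pi_\be(y)+\tau(e_\A-e_\B)\in\Theta$.
\end{lemma}
\begin{proof}
Let $\kappa=1/(\be(\be^2-1))$. The two points in question are
\[
\big(\kappa+\tau,\ \be^{-1}-\tau,\ \be\kappa\big)\qquad\text{and}\qquad\big(\tau,\ \be^{-1}+\kappa-\tau,\ \be\kappa\big).
\]
Since $\be>\ph$, we have $\be\kappa<1/\be$. So the first point lies in $\Theta$ if $\tau<1/\be-\kappa$, and the second if $\tau>\kappa$. If $\be>\sqrt3$, then $2\kappa<1/\be$, so one of these conditions holds. If $\be\le\sqrt3$, then $m=2$ and
\[
\be(\tau+\kappa)=\be^3-\be^2-\be+\frac1{\be^2-1}.
\]
This function is convex on $[\ph,\sqrt3]$. Its values at the endpoints are $1/\ph$ and $2\sqrt3-5/2$, both less than $1$. So the first condition holds.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th4}]
Let $y$ be given by Lemma \ref{lem:hole}. Choose a prefix $v$ of $y$, ending with $\C$, so long that $\pi_\be(y')+\tau(e_\A-e_\B)\in\Theta$ for every sequence $y'$ which begins with $v$. Put $\gamma=\A\B^mv$.

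The word $\gamma$ begins with $\A\B^{m+1}$. If we read it from $\mathbf o$, the path stops at the last of these letters $\B$, without having returned to $\mathbf o$. So the first-return loops and $\gamma$ form a code. By Lemmas \ref{lem:core}(2) and \ref{lem:code}, the word $\gamma$ and finitely many first-return loops generate a subshift $Y$ with $h(Y)>H(\be)$. By Lemma \ref{lem:dim} and Theorem \ref{th1}, it remains to prove that every infinite concatenation $x$ of these blocks is the only coding of $\pi_\be(x)$.

\emph{Claim. If $x_n\ne a$, then $\val{\si^nx^a}<1$, except possibly when $a=\B$ and $n$ is the first position of a block $\gamma$.}

Let $c$ be obtained from $x^\B$ by changing to $0$ the first $m+1$ ones in each block $\gamma$. Inside $\gamma$ the ones of $x^\A$, $c$ and $x^\C$ are isolated, and $\gamma$ begins with $\A$ and ends with $\C$. So all prefixes of these three sequences are admissible, their ages are bounded, and at the end of each block the triple of ages is $\mathbf o$. By Lemma \ref{lem:known}(2), all shifts of the three sequences have value less than $1$. This proves the claim for $a=\A$ and $a=\C$. It also proves it for $a=\B$ when no block $\gamma$ begins after position $n$.

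Otherwise, let $i>n$ be the first position of the next block $\gamma$. The digits of $x^\B$ at the positions $n+1,\ldots,i-1$ agree with those of $c$, so they form an admissible word of age $0$. Since $x_i=\A$ and $\be>\ph$, we have
\[
\val{\si^{i-1}x^\B}\le\frac1{\be(\be-1)}<1.
\]
The claim now follows from Lemma \ref{lem:age}(2).

Suppose that $x'$ is another coding of $\pi_\be(x)$, and let $n$ be the first position at which it differs from $x$. Then $\pi_\be(\si^{n-1}x)\in f_a(\Delta)$ for $a=x'_n$, which means that $\val{\si^nx^a}\ge1$. By the claim, $x'_n=\B$ and $\si^{n-1}x=\A\B^my'$, where $y'$ begins with $v$. By \eqref{eq:switch},
\[
\pi_\be(\si^nx')=f_\A^m(q),\qquad\text{where }q=\pi_\be(y')+\tau(e_\A-e_\B)\in\Theta.
\]
For $1\le j\le m$, the $\B$- and $\C$-coordinates of $f_\A^j(q)$ are less than $1/\be$. So $\si^nx'$ must begin with $\A^m$ and continue with a coding of $q$. This is impossible, because $q\notin S_\be$.
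\end{proof}

\noindent\textbf{Final remarks on the remaining bases.}
Theorem \ref{th2} shows that the plateaus of $H$ have full measure in $(1,\ph)$, but it does not list them. A description by irreducible sequences, as in \cite{ABK}, would have to take account of the different ways of filling in a track.

For $\be\le3/2$ we have $S_\be=\Delta$, and hence $U_\be=\Ut_\be$. The proof of Theorem \ref{th4} uses $\be>\ph$ in an essential way, so we do not obtain a complete answer to the first part of question (b) for $3/2<\be<\ph$. We also leave open the exact value of $\dim_HU_\be$ at the bases covered by Theorem \ref{th4}.

\end{document}
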